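# Picard–Fuchs exponents and conformal limits with arbitrary residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alim, Beck and Fredrickson computed the degrees of the Hodge bundles of a variation of Hodge structure of type $(1,\dots,1)$ from its Picard–Fuchs exponents, and identified its Gauss–Manin oper with a conformal limit. We extend both results to Fuchsian equations that need not underlie a variation of Hodge structure. The main step is to prove that the conformal limit exists for every parabolic Higgs bundle on a curve whose $\mathbb C^*$-limit is stable, with arbitrary weights, flags and residues. This removes the hypothesis "full flags or strongly parabolic" from the existence theorem of Collier, Fredrickson and Wentworth. That hypothesis excludes every variation with a local monodromy that is not semisimple.

## 1. Introduction

### Terminology

Let $C$ be a compact Riemann surface of genus $g_C$, let $D\subset C$ be finite, and put $X=C\setminus D$. Near a point of $D$, a parabolic bundle has an adapted holomorphic frame $e_1,\dots,e_r$ with weights $a_i\in[0,1)$. Put $a=\operatorname{diag}(a_i)$, and let $\mathfrak l$ be the algebra of block diagonal matrices commuting with $a$.

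Parabolic Higgs fields and connections have logarithmic poles, with residues preserving the flag $\langle e_i:a_i\ge b\rangle$. The *graded residue* is the $\mathfrak l$-component of the residue. We write it as $N$ for a Higgs field and as $a+M$ for a connection.

A stable parabolic Higgs bundle $(E,\varphi)$ of parabolic degree $0$ has an adapted harmonic metric, unique up to scale [S2]. Let $h_R$ be the harmonic metric of $(E,R\varphi)$. For $\hbar\in\mathbb C^*$, the *conformal limit* is the limit as $R\to0$, if it exists, of the flat connections
$$\nabla_{R,\hbar}=\bar\partial_E+\partial_{h_R}+\hbar^{-1}\varphi+\hbar R^2\varphi^{*_{h_R}}.$$

A *Hodge bundle* is a graded parabolic Higgs bundle $E_0=\bigoplus E^j$ of parabolic degree $0$ whose Higgs field $\varphi_0$ lowers the grading by one. Its graded residue $N_0$ is nilpotent.

A *Higgs lift* of $E_0$ is a parabolic Higgs bundle with a Griffiths transverse filtration whose associated graded is $E_0$. A *flat lift* is a parabolic connection with such a filtration. Isomorphisms of lifts induce the identity on $E_0$. If $E_0$ is stable, its Higgs lifts are stable, and they are exactly the Higgs bundles with $\lim_{t\to0}(E,t\varphi)=E_0$ ([S3], [CFW]). A lift is *equisingular* if at each puncture $N$, respectively $M$, is blockwise conjugate to $N_0$.

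### Previous results

For variations of Hodge structure (VHS) of type $(1,\dots,1)$ on $\mathbb P^1$, the degrees of the Hodge bundles were computed from exponents in [EKMZ] and [DHT]. Hypergeometric systems were treated in [Fe] and [Fo].

Alim, Beck and Fredrickson [ABF] gave the degree formula for integral VHS of type $(1,\dots,1)$ on any curve. They obtained the parabolic degrees when the exponents at each true singularity differ by less than $1$. They also identified the Gauss–Manin oper with the conformal limit of the Hodge bundle itself. In that case $\nabla_{R,\hbar}$ does not depend on $R$.

Gaiotto [Ga] conjectured that conformal limits exist, and are opers, along the whole Hitchin section. For $D=\emptyset$ this was proved in [D+], and extended in [CW] to all lifts of stable Hodge bundles. Some strictly polystable limits are treated in [Kw].

With punctures, the best result I know is [CFW, Theorem 1.1]. It proves existence for lifts of stable Hodge bundles under its Assumption A: the flags are full, or the graded residues vanish. Its authors leave open how to go beyond this assumption. The assumption fails whenever $N_0\neq0$, in particular at points of maximal unipotent monodromy and at conifold points of threefold families.

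### New results

Let $(\mathcal V,\nabla)$ be a flat bundle of rank $r\geq2$ on $X$ whose local monodromy eigenvalues have modulus one. Give it Deligne's parabolic extension, whose weights are the residue eigenvalues in $[0,1)$.

Let $\omega$ be a generically cyclic meromorphic section. Its flat coordinates solve a Fuchsian equation, with real exponents $\mu_0^u\le\dots\le\mu_{r-1}^u$ at each $u\in C$. Let $F^{-k}$ be the subbundle generically spanned by $\omega$ and its first $k$ derivatives. Put
$$L_k=F^{-k}/F^{-k+1},\qquad E_0=\bigoplus_k L_k,\qquad d_k=\sum_{u\in C}(\mu_k^u-k)-k(2g_C-2).$$

**Theorem A.**

1. The line bundle $L_k$ has weight $\mu_k^u-\lfloor\mu_k^u\rfloor$ at $u$ and parabolic degree $d_k$. Its degree is $\sum_u(\lfloor\mu_k^u\rfloor-k)-k(2g_C-2)$.
2. These exponents are those of a generically cyclic section of the top Hodge bundle of some polarized complex VHS of type $(1,\dots,1)$ on $X$ if and only if
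$$d_0+\dots+d_k>0\qquad(0\le k\le r-2).\tag{1}$$
3. Assume (1) and take $\hbar=1$. Then every Higgs lift of $E_0$ has a conformal limit, which is a flat lift of $E_0$, that is, a branched oper. Suppose also that each local monodromy of $\mathcal V$ has one Jordan block for each distinct exponent, of size its multiplicity. Then $(\mathcal V,\nabla,F)$ is the conformal limit of exactly one equisingular Higgs lift. That lift is $E_0$ if and only if $F$ is the Hodge filtration of a polarized complex VHS.

The Jordan block condition is automatic at a puncture where no two exponents differ by a nonzero integer. The case treated in [ABF] is the single lift $E_0$.

For example, take $\theta=z\,d/dz$ and $B(A^2-4B)\ne0$. The operator $\theta^2-z(A\theta^2+A\theta+\lambda)+Bz^2(\theta+1)^2$ has $d_0=1$, and part 3 applies for every accessory parameter $\lambda$.

Part 1 is a parabolic Plücker formula, and part 2 follows from it and Simpson's correspondence. The substance is part 3, which is a case of the following theorem.

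**Theorem B.** Let $E_0$ be any stable Hodge bundle and $(E,\varphi)$ any Higgs lift.

1. The connections $\nabla_{R,\hbar}$ converge in $C^\infty_{\rm loc}(X)$, with error $O(R^{2/m})$ for some integer $m\ge1$. For equisingular lifts one can take $m=1$.
2. The limit extends to a flat lift of $(E_0,\hbar^{-1}\varphi_0)$. On each block, $M$ has the same eigenvalues as $N/\hbar$.
3. For $\hbar=1$, the conformal limit is a bijection from isomorphism classes of equisingular Higgs lifts to those of equisingular flat lifts.

When semistability implies stability, parts 1 and 2 cover the entire moduli space, for every flag type. Strictly polystable $\mathbb C^*$-limits and irregular singularities are not treated here.

### Method

As in [D+] and [CW], we combine an expansion of the harmonic metric with circle symmetry. The new difficulty is that the model metric at a puncture need not be differentiable in the residue when the Jordan type jumps. We show that along any holomorphic arc it becomes real analytic after a ramified base change.

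The models solve Nahm's equations on a half-line [Kr], [Bq]. We construct them from the quivers of [KP] and [KS], using the Basu–Harvey–Terashima flow studied in [Bi]. The induction in §2 is modelled on Kirwan's partial desingularization [Ki].

## 2. Minimal vectors along an arc

Let a connected reductive group $G=K^{\mathbb C}$ act linearly on $W$. Call $x$ *stable* if $g\mapsto gx$ is proper.

We use the Kempf–Ness theorem [KN]. For a $K$-invariant Hermitian norm, the critical points on an orbit are its minimal vectors. They exist exactly on closed orbits, and their stabilizers in $G$ complexify their stabilizers in $K$.

**Lemma 1.** Let $\Psi(w,b)$ be a real-analytic real function near $(0,b_0)\in W\times\mathbb R^l$. Assume it is $K$-invariant in $w$ and has positive definite Levi form in $w$ at $(0,b_0)$. Let $x(t)$ be a holomorphic arc with $x(0)=0$ that is stable for $t\neq0$. Then there exist

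- an integer $m\ge1$,
- a holomorphic arc $x'(\tau)$ with $x'(0)=0$ and $x'(\tau)\in Gx(\tau^m)$, and
- a real-analytic germ $\gamma(\tau,b)\in G$,

such that $\gamma(\tau,b)x'(\tau)$ is a critical point of $\Psi(\cdot,b)$ on its $G$-orbit.

*Proof.* We induct on $\dim G$, the trivial group being clear. We keep the name $t$ after each base change. Treating the $W^G$-component of $w$ as an extra parameter, we may assume $W^G=0$.

Expand $\Psi=\sum\Psi_{pq}$ by bidegree in $w$. The terms $\Psi_{p0}$ and $\Psi_{0q}$ are $K$-invariant and holomorphic or antiholomorphic. They are therefore $G$-invariant, and we discard them. Then
$$\widetilde\Psi(w,b,c)=|c|^{-2}\Psi(cw,b)=\sum_{p,q\ge1}c^{p-1}\bar c^{\,q-1}\Psi_{pq}(w,b)$$
is real analytic for $w$ in any given ball and small $c\in\mathbb C$. Moreover $\widetilde\Psi(w,b_0,0)=\|w\|^2$ for a $K$-invariant Hermitian norm.

*Rescaling.* Let $\pi:W\to W/\!/G$ be given by homogeneous invariants $f_i$. After base change, $n=\min_i\operatorname{ord}f_i(x)/\deg f_i$ is a positive integer. The arc $\bar x(t)=\pi(t^{-n}x(t))$ is then holomorphic, with $\bar x(0)\ne\pi(0)$. For $t\neq0$ the fibre over $\bar x(t)$ is a single orbit, by stability.

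The closure of $\{(t,w):t\ne0,\ \pi(w)=\bar x(t)\}$ is a $G$-invariant analytic set. It meets $t=0$, because $\pi$ is proper on the cone of minimal vectors. It therefore contains $(0,v_0)$, where $v_0\ne0$ is a minimal vector in the closed orbit over $\bar x(0)$. By curve selection and a base change, we may replace $x(t)$ by an arc $t^nv(t)$ lying in the same orbits, with $v$ holomorphic and $v(0)=v_0$.

*Slicing.* Let $G_1=K_1^{\mathbb C}$ be the identity component of the stabilizer of $v_0$. Since $W^G=0$, we have $\dim G_1<\dim G$. Let $\mathfrak m$ be a $K_1$-invariant complement of $\mathfrak k_1$ in $\mathfrak k$, and put $W_1=(\mathfrak gv_0)^\perp$.

The map $(\xi,w)\mapsto e^\xi(v_0+w)$ from $\mathfrak m_{\mathbb C}\times W_1$ to $W$ is a local biholomorphism. So we may assume $v(t)=v_0+x_1(t)$ with $x_1(t)\in W_1$ and $x_1(0)=0$. The vector $x_1(t)$ is $G_1$-stable for $t\ne0$.

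For $s\in i\mathfrak m$ and $w\in W_1$,
$$\|e^s(v_0+w)\|^2=\|v_0+w\|^2+2\|sv_0\|^2+O(|(s,w)|^3).$$
By the implicit function theorem, $s\mapsto\widetilde\Psi(e^s(v_0+w),b,c)$ has a unique small critical point $s(w,b,c)$, which is real analytic. The critical value $\Psi_1(w,b,c)$ is $K_1$-invariant and has Levi form $\|w\|^2$ at $(0,b_0,0)$.

Apply the inductive hypothesis to $\Psi_1$ and $x_1$, with parameters $(b,c)$. It gives critical points $w=\gamma_1x_1'$. The function
$$(k,s',g_1)\longmapsto\widetilde\Psi(ke^{s'}g_1(v_0+w),b,c)$$
on $K\times i\mathfrak m\times G_1$ is critical at $(1,s,1)$. The map $(k,s',g_1)\mapsto ke^{s'}g_1\in G$ is a submersion there. Hence $e^s(v_0+w)$ is critical for $\widetilde\Psi$ on its $G$-orbit. Finally set $c=t^n$, $x'=t^n(v_0+x_1')$ and $\gamma=e^s\gamma_1$. ∎

## 3. Nahm's equations in families

Write $z=e^w$ with $w=-y+i\vartheta$, and let $N\in\operatorname{End}V$. A metric $H(y)$ on $V$, for $y\ge0$, is harmonic for the Higgs field $N\,dw$ exactly when
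$$H'=2HP,\qquad P'=2[N,N^*],\tag{2}$$
where the first equation defines $P$ and $N^*=H^{-1}N^\dagger H$. Call a solution *tempered* if $\log H=o(y)$.

For two solutions, $\log\operatorname{tr}(H_1^{-1}H_2)$ is convex [S1, Lemma 3.1]. If both are tempered it is $o(y)$, hence nonincreasing. Thus
$$\operatorname{tr}(H_1^{-1}H_2)+\operatorname{tr}(H_2^{-1}H_1)-2\dim V\quad\text{is nonincreasing.}\tag{3}$$
In particular a tempered solution is determined by $N$ and $g=H(0)$. We denote it by $H(y;N,g)$.

For $N=\begin{pmatrix}0&0\\t&0\end{pmatrix}$ and $g=1$, the solution is $\operatorname{diag}\big(1+2|t|y,\,(1+2|t|y)^{-1}\big)$. So the base change in the next statement is necessary.

**Proposition 2.** Let $N_t$ be holomorphic in $t$ with $N_0$ nilpotent, and let $g_0$ be a metric. For some $m\geq 1$, the solution $H(y;N_{\tau^m},g)$ exists for $(\tau,g)$ near $(0,g_0)$ and is real analytic in $(y,\tau,g)$. Moreover:

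(a) At $\tau=0$, $|N|_H+|P|_H\to0$ as $y\to\infty$.

(b) For each $k$ and $\varepsilon>0$, the derivatives of $H^{\pm1}$ in $(y,\tau,g)$ of order at most $k$ are $O(e^{\varepsilon y})$, uniformly on some neighbourhood of $(0,g_0)$.

(c) If $N$ has eigenvalues $\xi_j$, then $\Lambda(\zeta)=N-\zeta P-\zeta^2N^*$ has eigenvalues $\xi_j-\zeta^2\bar\xi_j$. If $N$ is nilpotent, then $\operatorname{rk}\Lambda(\zeta)^i\le\operatorname{rk}N^i$ for all $i$, for $\tau\neq0$.

*Proof. Initial data.* Put $r=\dim V$. After base change the eigenvalues $\xi_1,\dots,\xi_r$ are holomorphic. Choose bases of the free $\mathbb C\{t\}$-modules
$$V_0=V\otimes\mathbb C\{t\},\qquad V_i=(N-\xi_i)V_{i-1}.$$
Note that $V_r=0$. Let $A_i=N-\xi_i:V_{i-1}\to V_i$, and let $B_i:V_i\to V_{i-1}$ be the inclusion. Then
$$N=B_1A_1+\xi_1,\qquad A_iB_i+\xi_i=B_{i+1}A_{i+1}+\xi_{i+1}.\tag{4}$$

These relations are invariant under the group $G=\prod_{i\ge1}GL(\operatorname{rk}V_i)$. For small $t\ne0$, each $A_i\cdots A_1$ is surjective and each $B_1\cdots B_i$ is injective. Hence $x(t)=(A_i,B_i)_i$ is stable.

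Let $\Psi(x,g)=\sum(|A_i|^2+|B_i|^2)$, using the metric $g$ on $V_0$ and standard metrics on the other spaces. Apply Lemma 1 to $t\,x(t)$ and divide by $t=\tau^m$. This gives minimal vectors $\gamma(\tau,g)\,\tau^{-m}x'(\tau)$ in the orbits of $x(\tau^m)$. By minimality they are bounded, so $\tau^{-m}x'$ is holomorphic.

We thus have data $(A_i,B_i)$, real analytic in $(\tau,g)$, that satisfy (4) and the critical point equations
$$A_iA_i^*-B_i^*B_i=A_{i+1}^*A_{i+1}-B_{i+1}B_{i+1}^*\qquad(i\ge1).\tag{5}$$

*The flow.* Consider one pair $A:V_-\to V_+$ and $B:V_+\to V_-$. Evolve the two metrics by $H_\pm'=2H_\pm P_\pm$, where
$$P_-=A^*A-BB^*,\qquad P_+=AA^*-B^*B.$$
We have $(A^*)'=2(A^*P_+-P_-A^*)$ and $(B^*)'=2(B^*P_--P_+B^*)$. Substituting gives
$$P_-'=2[BA,(BA)^*],\qquad P_+'=2[AB,(AB)^*],$$
$$(|A|^2+|B|^2)'=2|P_+|^2-2|P_-|^2.$$

Run this flow on each pair $(A_i,B_i)$ separately. By (4), the two resulting metrics on $V_i$ solve the same equation (2). By (5) they have the same initial data, so they coincide. The metric $H$ on $V_0$ solves (2) for $N$, and the last identity telescopes:
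$$\Big(\sum(|A_i|^2+|B_i|^2)\Big)'=-2|P|_H^2.$$
So all the metrics move with bounded speed and exist for all $y\ge0$. Also $\int|P|_H^2<\infty$, so $H$ is tempered. It is real analytic because its initial data are.

*Estimates.* Solve $T'=TP$ with $T(0)=g^{1/2}$, so that $H=T^\dagger T$. The matrices $n=TNT^{-1}$ and $p=TPT^{-1}$ are bounded and satisfy
$$n'=[p,n],\qquad p'=2[n,n^\dagger],\qquad T'=pT.\tag{6}$$
Since $p\in L^2$ and all its derivatives are bounded, $p\to0$ and $p'\to0$. So every limit point of $n$ is a normal matrix with eigenvalues $\xi_j$. This proves (a).

The matrix $T\Lambda T^{-1}$ evolves by commutator with $p+2\zeta n^\dagger$. Its spectrum is therefore constant, and letting $y\to\infty$ gives the first claim of (c).

If all $\xi_j$ vanish, then (4) and (5) show that the pairs $(A_i+\zeta B_i^*,\ B_i-\zeta A_i^*)$ satisfy (4) with $\Lambda(\zeta)$ in place of $N$. So $\Lambda(\zeta)^i$ factors through $V_i$, which gives the rank bound.

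For (b), equations (6) give
$$(|n|^2)''=4|[n,n^\dagger]|^2+4|[p,n]|^2,\qquad (|p|^2)'=2(|n|^2)'.$$
As $n$ is bounded, both $|n|$ and $|p|$ are nonincreasing. Given $\varepsilon_1>0$, part (a) gives $Y$ with $|n|+|p|<\varepsilon_1$ at $(y,\tau,g)=(Y,0,g_0)$. The inequality persists for nearby parameters and all $y\ge Y$.

Now differentiate (6) in the parameters and apply Gronwall's inequality inductively. The derivatives of order at most $k$ of $n$, $p$ and $T^{\pm1}$ are $O(e^{C_k\varepsilon_1y})$, with $C_k$ independent of $\varepsilon_1$. ∎

If $N_t$ is constant, the solution does not depend on $\tau$, so $m=1$ works.

## 4. Expansion of the harmonic metric

### Conventions

Fix a stable Hodge bundle $E_0$ with harmonic metric $h_0$. Put $D_0''=\bar\partial_0+\varphi_0$ and $D_0'=\partial_{h_0}+\varphi_0^*$. By [S2], the $E^j$ are orthogonal, and $\nabla^0=D_0''+D_0'$ is an irreducible flat connection underlying a polarized complex VHS.

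Give $X$ a conformal metric equal to $|dw|^2$ on each end $\{y\ge0\}$. We shrink the ends when needed, and extend $y$ smoothly to the rest of $X$. Our Laplacian $\Delta$ is nonnegative on subharmonic functions.

Let $\delta$ be the least positive number of the form $n+a_i-a_j$, $n\in\mathbb Z$, over all punctures. Write tensors in the *unit frame* $|z|^{-a_i}e_i$. A smooth tensor is

- *moderate* if all its derivatives are $O(e^{\varepsilon y})$ for every $\varepsilon>0$;
- *rapid* if all its derivatives are $O(e^{(\varepsilon-\delta)y})$ for every $\varepsilon>0$.

A holomorphic endomorphism on an end is moderate exactly when it extends over the puncture and preserves the flag. It then equals its $\mathfrak l$-component at the puncture plus a rapid term.

An endomorphism has *degree* $d$ if it maps each $E^j$ to $E^{j+d}$. *Unipotent* means $1$ plus terms of positive degree. Functions and $(0,1)$-forms of degree $d$ have *level* $d$, as do $(1,0)$- and $(1,1)$-forms of degree $d-1$. Thus $D_0''$ has level $0$ and $D_0'$ has level $1$.

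Let $(E,\varphi)$ be a Higgs lift. Split its filtration smoothly, choosing the splitting near $D$ to be holomorphic and compatible with the flags. Then
$$\bar\partial_E+\varphi=D_0''+\alpha,\qquad\alpha=\sum_{d\ge1}\alpha_d,$$
where $\alpha_d$ has level $d$ and has no $(0,1)$-part on the ends.

Let $\lambda_t$ act by $t^j$ on $E^j$. For $t\neq 0$ it identifies $(E,t\varphi)$ with the Higgs bundle
$$D_t''=\bar\partial_t+\varphi_t=D_0''+\sum t^d\alpha_d.$$
On each end $\varphi_t=N_t\,dw+\text{rapid}$, with $N_t\in\mathfrak l$ polynomial in $t$. We apply §3 to every block at every puncture, with a common $m$. A metric with matrix $H(y;N_t,g)$ in the unit frame is harmonic for $N_t\,dw$.

### The base point and the linear problem

**Lemma 3.** On each end, $h_0=H_0+\text{rapid}$, where $H_0=H(y;N_0,g_0)$ for some block diagonal graded metric $g_0$.

*Proof.* Choose a frame of Deligne's extension in which $\nabla^0=d+(a+Z)dw$. Here $a$ is semisimple with eigenvalues in $[0,1)$, and $Z$ is nilpotent and commutes with $a$.

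We use the nilpotent orbit theorem ([Sc], and [SS] for complex VHS). It says that the Hodge filtration extends to a filtration by subbundles. It also says that the filtration $F_{\lim}$ induced at $z=0$ on the graded pieces of the flag, taken as constant in this frame, is a polarized VHS for large $y$.

Choose a holomorphic frame $e_i$ adapted to both the Hodge filtration and the flag. Then $e_i=e_i^0+(\text{higher weight})+O(z)$, where the constant frame $e_i^0$ is adapted to $F_{\lim}$. The two unit frames differ by $1+\text{rapid}$.

In the unit frame of the $e_i^0$, the flat polarization is block diagonal and polynomial in $y$. Up to sign, the Hodge metric on each graded piece of a VHS is a Schur complement of the matrix of the polarization. So the Hodge metric $H_0$ of the nilpotent orbit is rational in $y$, and $h_0=H_0+\text{rapid}$.

In particular the $e_i$ induce an adapted frame of $E_0$, with weights $a$. The Higgs field of the nilpotent orbit is $N_0\,dw$, so $H_0$ is a tempered solution of (2). Changing the graded adapted frame changes the unit frame by a constant in $\mathfrak l$ plus a rapid term, which preserves the statement. ∎

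Let $\mathcal E_t(h)$ be the self-adjoint endomorphism obtained by contracting $i(F_h+[\varphi_t,\varphi_t^*])$ with the area form. Let $\chi$ be a cutoff supported on the ends and equal to $1$ for $y\ge1$. For $t=\tau^m$, we consider the metrics
$$\tilde h(\tau,g,s)=h_0+\chi\,\big(H(y;N_t,g)-H_0\big)+s.\tag{7}$$
Here $g$ is a block diagonal metric for each puncture, and $s$ is a rapid Hermitian form.

The linearization of $\mathcal E_0$ at $h_0$, acting on $\sigma=h_0^{-1}\dot h$, is a positive multiple $\mathcal L$ of $(\nabla^0)^*\nabla^0$. Fix $x_0\in X$.

**Lemma 4.** Let $f$ be rapid and self-adjoint, with $\int_X\operatorname{tr}f=0$. There is a unique pair $(\dot g,\dot s)$, with $\dot s$ rapid, such that
$$\sigma=h_0^{-1}\big(\chi\,\partial_gH(\dot g)+\dot s\big)$$
satisfies $\mathcal L\sigma=f$ and $\operatorname{tr}\sigma(x_0)=0$.

*Proof.* By Lemma 3, the matrix $T$ of (6) gives an $h_0$-unitary frame after a rapid correction. By Proposition 2(a) and (6), the coefficients of $\mathcal L$ in this frame converge, with all derivatives, to those of a multiple of
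$$-\partial_y^2-(\partial_\vartheta+i\operatorname{ad}a)^2.$$
The indicial roots are $\pm(n+a_i-a_j)$. The root $0$ contributes the solutions $c_0+c_1y$, with $c_0,c_1\in\mathfrak l$ Hermitian.

Let $\nu$ be the total real dimension of the spaces of Hermitian elements of $\mathfrak l$ at all punctures, and let $0<\delta'<\delta$. By [LM], the operator
$$\mathcal L:e^{\mp\delta'y}W^{j+2,2}\to e^{\mp\delta'y}W^{j,2}$$
is Fredholm, and the index for the growing weight exceeds that for the decaying weight by $2\nu$. By self-adjointness the two indices are opposite. So the index on decaying sections is $-\nu$.

The section $\mathcal L(h_0^{-1}\chi\,\partial_gH(\dot g))$ is rapid, since the models are exact solutions. Adding the $\nu$ variables $\dot g$ therefore gives an operator of index $0$.

The map $(\dot g,\dot s)\mapsto\sigma$ is injective. Indeed, in the unitary frame $\sigma_0=H_0^{-1}\partial_gH(\dot g)$ satisfies an equation $\sigma_0''=o(1)\sigma_0'+o(1)\sigma_0$. Such an equation has no nonzero exponentially decaying solution.

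By (3), $\sigma$ is bounded. If $\mathcal L\sigma=0$, then $\Delta|\sigma|^2$ is a positive multiple of $|\nabla^0\sigma|^2$. A bounded subharmonic function on $X$ is constant, so $\sigma$ is flat and hence scalar.

The kernel and cokernel thus have dimension at most one. The image lies in the hyperplane $\int\operatorname{tr}f=0$, because $\operatorname{tr}\sigma$ is bounded. So the image is that hyperplane, and the kernel consists of the scalars. By uniqueness, the normalized solution does not depend on $j$ or $\delta'$. Hence $\dot s$ is rapid. ∎

### The expansion

**Proposition 5.** There are formal series $g(\tau)$ and $s(\tau)$ in $\tau,\bar\tau$, with $g(0)=g_0$, $s(0)=0$ and rapid coefficients in $s$, such that $\tilde h(\tau,g(\tau),s(\tau))$ is an asymptotic expansion in $C^\infty_{\rm loc}(X)$ of the suitably scaled harmonic metric $\kappa_\tau$ of $D''_{\tau^m}$.

*Proof. Formal solution.* Substitute polynomials $g(\tau),s(\tau)$ in (7), and call the result $\tilde h_\tau$. On $y\ge1$ the model solves its equation exactly. So each term of $\mathcal E_t(\tilde h_\tau)$ contains a rapid factor, and Proposition 2(b) controls the other factors.

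It follows that the Taylor coefficients of $\mathcal E_t(\tilde h_\tau)$ at $\tau=0$ are rapid. It also follows that, for each $k$ and sufficiently small $\tau$, the form $\tilde h_\tau$ is positive and the $\tau$-derivatives of the error of order at most $k$ are uniformly $O(e^{-2\delta y/3})$.

The trace of the error is a multiple of $\Delta\log(\det\tilde h_\tau/\det h_0)$. This logarithm is $o(y)$, so the trace has integral zero.

The lowest nonzero Taylor term of the error is therefore rapid and $h_0$-self-adjoint, and its trace has integral zero. Lemma 4 removes it by a unique normalized correction of $(g,s)$ of the same order. This defines the formal series. For every $k$, a sufficiently long truncation satisfies
$$|\mathcal E_t(\tilde h_\tau)|_{\tilde h_\tau}\le C\rho\,e^{-\delta y/2},\qquad\rho=|\tau|^k.\tag{8}$$

*Comparison.* We use the following fact. Suppose $f\le o(y)$ and $\Delta f\ge q-C\rho e^{-\delta y/2}$ on $X$, with $q\ge0$. Then $f$ is bounded above and
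$$\int_Xq+\|\sup f-f\|_{L^1(C)}\le C'\rho.\tag{9}$$
Indeed, $f$ plus a multiple of $\rho e^{-\delta y/2}$ is subharmonic on the ends, so it extends subharmonically over $D$. The inequality for $\Delta f$ then holds as an inequality of measures on $C$. Integration and Green's formula give (9).

Write $\kappa_\tau=\tilde h_\tau(S\cdot,\cdot)$. Both metrics are adapted, so $\log\operatorname{tr}S=o(y)$. By [S1, Lemma 3.1], with $\mathcal E=\mathcal E_t(\tilde h_\tau)$,
$$\Delta\log\operatorname{tr}S\ge-C|\mathcal E|,\qquad|\Delta\log\det S|\le C|\mathcal E|,$$
$$\Delta\operatorname{tr}S\ge c\,|(D_t''S)S^{-1/2}|^2-C|\mathcal E|\operatorname{tr}S.$$
The first inequality shows that $\operatorname{tr}S$ is bounded. Scale $\kappa_\tau$ so that $\sup\operatorname{tr}S=r$. The third inequality, with (8) and (9), gives
$$\|D_t''S\|^2_{L^2(X)}+\|r-\operatorname{tr}S\|_{L^1(C)}\le C\rho.$$

Let $D'_\tau=\partial_{\tilde h_\tau}+\varphi_t^*$. Since $S$ is self-adjoint, $|D'_\tau S|=|D_t''S|$. On a compact set $X_Y=\{y\le Y\}$, the connection $D''_t+D'_\tau$ tends to $\nabla^0$. The only $\nabla^0$-flat endomorphisms on $X_Y$ are scalars. The Poincaré inequality for $\nabla^0$ therefore gives
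$$\|S-1\|_{L^2(X_Y)}\le C_Y\sqrt\rho.$$

The function $-\log\det S$ is nonnegative, has Laplacian $O(\rho)$, and is small somewhere in $X_Y$. By Harnack's inequality it is locally bounded, uniformly in $\tau$. So $S^{\pm1}$, and hence the curvature of $\kappa_\tau$, are locally uniformly bounded.

The interior estimate [BS, Proposition 1] and elliptic bootstrapping now bound all derivatives of $S$ locally. Interpolation gives $\|S-1\|_{C^j(X_Y)}=O(\rho^{1/4})$. Since $k$ is arbitrary, the proposition follows. ∎

We record three consequences of the construction.

* **(P1)** The coefficients of the expansion are moderate. On the ends they differ by rapid terms from those of the model $H(y;N_t,g(\tau))$.
* **(P2)** For $|\zeta|=1$, the map $\lambda_{\zeta^m}$ carries the expansion at $\tau$ isometrically to the expansion at $\zeta\tau$, and likewise for the model. Indeed, Hitchin's equation ignores the phase of the Higgs field, $\lambda_{\zeta^m}$ preserves $h_0$ and $H_0$, and the corrections are unique.
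* **(P3)** If $N_t\equiv N_0$ and $m=1$, the terms of order at most $j$ depend only on $\alpha_1,\dots,\alpha_j$.

## 5. Existence and residues of the limit

### Convergence

Every metric on $E_0$ is uniquely of the form $\ell(U\cdot,U\cdot)$, with $\ell$ a graded metric and $U$ unipotent. Write $\kappa_\tau$ in this way. By (P2), the expansion of $\ell_\tau$ contains only powers of $|\tau|^2$. The degree $d$ part of $U_\tau$ contains only the monomials $\tau^{md}|\tau|^{2j}$ with $j\ge0$.

Taking $\tau=R^{1/m}$, we obtain in $C^\infty_{\rm loc}$
$$\ell_\tau=h_0+O(R^{2/m}),\qquad v_R:=\lambda_R^{-1}U_\tau\lambda_R=v+O(R^{2/m}).$$
The degree $d$ part of $v$ is the coefficient of $\tau^{md}$ in the degree $d$ part of $U_\tau$. By (P1), $v$ is moderate and differs from its model counterpart by a rapid term.

Now $h_R=\ell_\tau(\lambda_Rv_R\cdot,\lambda_Rv_R\cdot)$. Write
$$v_R(D_0''+\alpha)v_R^{-1}=D_0''+\sum_{d\ge1}(\beta_d^R+\phi_d^R),$$
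where $\beta_d^R$ and $\phi_d^R$ are the $(0,1)$- and $(1,0)$-parts of level $d$. They converge with error $O(R^{2/m})$.

For the metric $\ell_\tau(\lambda_R\cdot,\lambda_R\cdot)$, the adjoint of an endomorphism of degree $d$ is $R^{2d}$ times its $\ell_\tau$-adjoint. Hence, with $*$ taken for $\ell_\tau$,
$$v_R\nabla_{R,\hbar}v_R^{-1}=\bar\partial_0+\partial_{\ell_\tau}+\hbar^{-1}\varphi_0+\hbar\varphi_0^*+\sum_{d\ge1}\Big(\beta_d^R+\hbar^{-1}\phi_d^R+R^{2d}\big(\hbar(\phi_d^R)^*-(\beta_d^R)^*\big)\Big).$$
This proves convergence with error $O(R^{2/m})$. The limit is
$$\nabla_\hbar=\bar\partial_E+\hbar^{-1}\varphi+v^{-1}\circ(\partial_{h_0}+\hbar\varphi_0^{*_{h_0}})\circ v.\tag{10}$$

### Extension over the punctures

**Lemma 6.** Let $b$ be a moderate $(0,1)$-form on an end, with components of degree at least $d\ge1$. On a smaller end, $\bar\partial_0+b$ is conjugate to $\bar\partial_0$ by some $1+f$, with $f$ moderate of degree at least $d$. If $b$ is rapid, $f$ can be chosen rapid.

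*Proof.* Remove the components of $b$ one degree at a time. In the holomorphic frame, each entry requires solving $\bar z\,\partial_{\bar z}f=b$, where $b=O(|z|^{c-\varepsilon})$ for all $\varepsilon>0$, with the same bounds on $f$.

Multiplying by an integer power of $z$, we may assume $0<c\le1$. Then $b/\bar z\in L^q$ for $q<2/(1-c)$. Its Cauchy transform is therefore Hölder continuous of every exponent below $c$. Subtract its value at $0$. Interior estimates on the cylinder bound the derivatives. ∎

The $(0,1)$-part of (10) is $\bar\partial_0$ plus moderate terms of positive degree. After applying Lemma 6, the connection is $d+\Theta\,dw$ in the holomorphic frame. The endomorphism $\Theta$ is moderate, and it is holomorphic by flatness. So the limit extends to a parabolic connection, independently of the choices. By (10) it is a flat lift of $(E_0,\hbar^{-1}\varphi_0)$.

To find the residue, apply the convergence argument to the model $H(y;N_t,g(\tau))$, using a long truncation of $g(\tau)$. Its limit $\nabla_\hbar^{\rm mod}$ is flat, block diagonal and independent of $\vartheta$. By (P1), $\nabla_\hbar-\nabla_\hbar^{\rm mod}$ is rapid.

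Solving a triangular ODE gives a moderate, unipotent, block diagonal gauge transformation, depending only on $y$ and equal to $1$ at $y=0$, that turns the $(0,1)$-part of $\nabla^{\rm mod}_\hbar$ into $\bar\partial_0$. The model then becomes $d+(a+M)dw$. Here $M$ is constant, because it is holomorphic and independent of $\vartheta$. By the rapid case of Lemma 6, $a+M$ is the graded residue of $\nabla_\hbar$.

The matrix $i(a+M)$ is the $d\vartheta$-component of $\nabla^{\rm mod}_\hbar$ at $y=0$. Before the limit, that component is conjugate under $\lambda_R$ to $i(a+\zeta^{-1}\Lambda(\zeta))$. Here $\zeta=\hbar R$, and $\Lambda$ is formed from $N_R=R\lambda_RN\lambda_R^{-1}$.

By Proposition 2(c), each block of $M$ is thus a limit of matrices with eigenvalues $\hbar^{-1}\xi_j-\hbar R^2\bar\xi_j$, where the $\xi_j$ are the eigenvalues of that block of $N$. This proves part 2 of Theorem B. On a block where $N$ is nilpotent we also get
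$$\operatorname{rk}M^i\le\operatorname{rk}N^i.\tag{11}$$

## 6. The equisingular correspondence

Take $\hbar=1$. Since $M\in N_0+\mathfrak l_{\ge0}$, where the subscript denotes degree, we have $\operatorname{rk}M^i\ge\operatorname{rk}N_0^i$ on each block. With (11), this shows that limits of equisingular lifts are equisingular.

We need three facts.

**(a) Normalizing residues.** Suppose $N\in N_0+\mathfrak l_{\ge d-1}$ is blockwise conjugate to $N_0$, where $d\geq1$. Then it is conjugate to $N_0$ by an element of $\exp\mathfrak l_{\ge d}$.

To see this, choose a graded complement $\mathfrak s$ of $[N_0,\mathfrak l]$ in $\mathfrak l$. Conjugating one degree at a time brings $N$ into $N_0+\mathfrak s_{\ge d-1}$. The action $t\operatorname{Ad}\lambda_t$ preserves the orbit and the slice $N_0+\mathfrak s$, and it contracts this element to $N_0$. By transversality, $N_0$ is isolated in their intersection. So the element equals $N_0$.

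Let $\mathcal A$ be the space of forms $\beta+\phi$ of positive level such that the $(0,1)$-part $\beta$ is compactly supported in $X$, and the $(1,0)$-part $\phi$ is holomorphic and rapid near $D$. By (a), every equisingular Higgs lift is given by some $\alpha\in\mathcal A$. Then $N_t\equiv N_0$, so $m=1$. This completes part 1 of Theorem B.

**(b) No obstructions.** Let $\alpha\in\mathcal A$ define a Higgs lift, and let $\eta\in\mathcal A$ be $D_0''$-closed of level $d$. Then some Higgs lift $\alpha'\in\mathcal A$ agrees with $\alpha+\eta$ through level $d$.

At each level $e>d$ we must solve $D_0''\alpha_e'=\psi$, where $\psi$ is a compactly supported $(1,1)$-form built from lower levels. Let $\mathcal N$ be the sheaf of parabolic endomorphisms of degree $e-1$ with zero $\mathfrak l$-component along $D$. The obstruction lies in $H^1(C,\mathcal N\otimes\Omega^1(\log D))$, modulo the classes of $[\varphi_0,\beta]$ for compactly supported $\beta$.

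By Serre duality, the dual of this quotient consists of the parabolic endomorphisms of degree $1-e\ne0$ that commute with $\varphi_0$. These vanish by stability.

**(c) Triangularity.** By (10), the limit of $\alpha$ is conjugate under $v$ to $\nabla^0+\hat\alpha$, where
$$D_0''+\hat\alpha=v(D_0''+\alpha)v^{-1}.$$
Suppose two Higgs lifts $\alpha,\alpha'\in\mathcal A$ agree below level $d$. By (P3), $v$ and $v'$ agree below degree $d$. So $\hat\alpha$ and $\hat\alpha'$ agree below level $d$, and
$$\hat\alpha_d'-\hat\alpha_d=\alpha_d'-\alpha_d-D_0''(v_d'-v_d).\tag{12}$$

Every flat lift can be written as $\nabla^0$ plus a moderate form of positive level. Isomorphisms are then the moderate unipotent gauge transformations.

*Injectivity.* Suppose $\alpha,\alpha'\in\mathcal A$ have isomorphic limits and agree below level $d$. If the isomorphism were $1+f_j+\cdots$ with $0\neq f_j$ of degree $j<d$, then $D_0''f_j=0$, contradicting stability. So (12) gives $\alpha_d'-\alpha_d=D_0''f$, with $f$ moderate of degree $d$.

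Because $D_0''f\in\mathcal A$, the endomorphism $f$ is holomorphic near $D$, and its $\mathfrak l$-component commutes with $N_0$. Conjugating by $e^f$ therefore keeps $\alpha'$ in $\mathcal A$ and makes it agree with $\alpha$ through level $d$. There are finitely many levels, so the lifts are isomorphic.

*Surjectivity.* Let $\nabla$ be an equisingular flat lift. Suppose it agrees below level $d$ with $\nabla^0+\hat\alpha$ for some Higgs lift $\alpha\in\mathcal A$. For $d=1$ this holds with $\alpha=0$. By flatness, the difference in level $d$ is $D_0''$-closed.

Using Lemma 6 and (a), apply one moderate unipotent gauge transformation to both connections, so that $\nabla^0+\hat\alpha$ acquires $(0,1)$-part $\bar\partial_0$ near $D$ and graded residue $a+N_0$. This does not change the difference in level $d$. By Lemma 6 and (a) again, $\nabla$ can then be put in the same form by a transformation that is trivial below degree $d$.

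The original difference is therefore $\eta+D_0''f$, with $\eta\in\mathcal A$ closed and $f$ moderate. Choose $\alpha'$ by (b). By (12), its limit agrees with $\nabla$ through level $d$ after a gauge transformation. Induction on $d$ completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

**Part 1.** Fix $u\in C$ and a coordinate $z$ at $u$, and put $\theta=\nabla_{z\partial_z}$. The *parabolic order* of a section $\sum f_ie_i$ is $\min(\operatorname{ord}f_i+a_i)$, with $a_i=0$ if $u\notin D$. For Deligne's extension and its exterior powers, this is the least power of $z$ occurring in the flat coordinates, ignoring logarithms.

By the Frobenius method, the flat coordinates of $\omega$ can be chosen as
$$f_j\in z^{\mu_j}\big((\log z)^{l_j}+z\,\mathbb C\{z\}[\log z]\big),\qquad l_j=\#\{i<j:\mu_i=\mu_j\}.$$
The flat coordinates of $\omega\wedge\theta\omega\wedge\dots\wedge\theta^k\omega$ are the Wronskians, for $z\partial_z$, of $k+1$ of the $f_j$. Each has order at least $\mu_0+\dots+\mu_k$.

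The Wronskian of $f_0,\dots,f_k$ has exactly this order. Indeed, their leading terms form a basis of solutions of $\prod_{j\le k}(z\partial_z-\mu_j)$, whose Wronskian is a nonzero multiple of $z^{\mu_0+\dots+\mu_k}$.

Now use a frame adapted to both $F$ and the parabolic flag. The order of the wedge is the sum of the orders of the classes $[\theta^j\omega]\in L_j$ for $j\le k$. Hence
$$[\theta^k\omega]\in L_k\quad\text{has parabolic order }\mu_k^u.\tag{13}$$
This gives the weight of $L_k$. It also shows that $[\nabla^k\omega]$, a meromorphic section of $L_k\otimes(\Omega_C^1)^{\otimes k}$, has order $\lfloor\mu_k^u\rfloor-k$ at $u$. Summing over $u$ gives both degree formulas.

**Part 2.** The residue theorem gives $\sum d_k=0$. The Higgs field $\varphi_0$ is generically regular nilpotent. So its proper nonzero invariant subbundles are exactly the tails $\bigoplus_{j>k}L_j$. Thus (1) is equivalent to stability of $E_0$. Since the tails are nested, it is also equivalent to polystability.

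The Hodge bundle of a polarized VHS is polystable [S2], so (1) is necessary. Conversely, if (1) holds, then $\nabla^0$ is a polarized VHS with Hodge bundle $E_0$. By (13), the exponents of a section of $L_0$ are the parabolic orders of its iterates under $\varphi_0(z\partial_z)$. So $\omega$ has the same exponents for $\nabla^0$ as for $\nabla$.

**Part 3.** Existence of the limits is Theorem B. By (13), the component $L_k\to L_{k+1}$ of $N_0$ is nonzero exactly when $\mu_k^u=\mu_{k+1}^u$. So $N_0$ has one Jordan block for each distinct exponent, of size its multiplicity.

The local monodromy of $\mathcal V$ is conjugate to $\exp(-2\pi i(a+M))$. The Jordan block hypothesis therefore says exactly that $(\mathcal V,\nabla,F)$ is equisingular, and part 3 of Theorem B applies. If no two exponents differ by a nonzero integer, then $N_0$ is regular on each block. The nilpotent matrix $M$ is then regular too, so the hypothesis holds.

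Finally, the conformal limit of $E_0$ is the VHS $\nabla^0$. Conversely, if $F$ is the Hodge filtration of a polarized VHS, its Hodge metric is $h_0$ up to scale. Then $(\mathcal V,\nabla,F)$ is isomorphic to $\nabla^0$ with its Hodge filtration, and uniqueness shows that the lift is $E_0$. ∎
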